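\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\SpinC}{\mathrm{Spin}^c}

\title{Planar open books and boundary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath, Stipsicz and Szab\'o showed that the contact invariant of a
planar open book is divisible by every power of $U$. We give a short
proof. After suitable boundary twists are added to the monodromy, a
count of intersections of curves shows that the contact generator is
the only generator in its $\SpinC$ structure.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Giroux~\cite{Giroux}, every contact structure $\xi$ on a
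closed, oriented 3--manifold $Y$ is supported by an open book
decomposition. Etnyre~\cite{Etnyre} proved that the pages can be taken
to be planar when $\xi$ is overtwisted, and he used symplectic fillings
to show that this is not possible in general. A further obstruction
comes from the contact invariant $c^+(\xi)$ of~\cite{OSContact}, an
element of the $\Z[U]$--module $HF^+(-Y)$ which is defined up to sign.

\begin{theorem}[Ozsv\'ath--Stipsicz--Szab\'o, \cite{OSS}]
\label{thm:main}
If $(Y,\xi)$ is supported by an open book with planar pages, then
$c^+(\xi)\in U^d\cdot HF^+(-Y)$ for every $d\geq 0$.
\end{theorem}

The proof in~\cite{OSS} adds right--handed Dehn twists to the monodromy
until the manifold becomes an $L$--space, and then applies the
naturality of $c^+$. The twists are found by an induction with the
lantern relation. The $L$--space property takes a second induction,
using Kirby calculus and the surgery exact triangle.

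Baldwin~\cite{Baldwin} later derived Theorem~\ref{thm:main} from a
theorem on capping off binding components. The work there lies in the
capping theorem, which is an analysis of holomorphic triangles based on
the Heegaard diagrams of Honda, Kazez and Mati\'c~\cite{HKM}. That
theorem also needs a hypothesis: it holds when the capped--off manifold
is a rational homology sphere, while Park~\cite{Park} reports
counterexamples of Min to the general statement. See
also~\cite{Reinoso}.

The purpose of this note is to deduce Theorem~\ref{thm:main}, with
integer coefficients and for arbitrary $Y$, from the following
statement.

\begin{theorem}
\label{thm:model}
Let $(S,\phi)$ be a planar open book with $n+1\geq 2$ binding
components, and let $\delta_0,\dots,\delta_n$ be the right--handed
boundary Dehn twists. There are positive integers $M$ and $N$ such that
the open book with page $S$ and monodromy
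\[
\psi=\delta_0^M\,\delta_1^N\cdots\delta_n^N\circ\phi
\]
has a Honda--Kazez--Mati\'c diagram in which the contact generator is
the only generator in its $\SpinC$ structure.
\end{theorem}

With only one generator there is no differential, so the contact
invariant of $(S,\psi)$ is divisible by $U^d$ already at the chain
level. The proof of Theorem~\ref{thm:model} uses only intersection
numbers of curves on a surface. We do not factor the monodromy,
identify any 3--manifold, use an exact triangle, or count any
holomorphic curves. We quote two standard facts about $c^+$, both valid
in every genus: its description in~\cite{HKM}, and its naturality under
Dehn twists. The second is an ingredient in the proof of the first, so
Baldwin's argument relies on both as well.

The plan of passing to a simpler manifold by right--handed twists is
taken from~\cite{OSS}. Winding a curve in order to separate generators
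by their $\SpinC$ structures is familiar from the large surgery
formula~\cite{OSKnots,Rasmussen}, and generators for a boundary twist
are sorted by $\SpinC$ structure in~\cite[Section~3.2]{HKM}. Hedden and
Mark~\cite{HeddenMark} study how boundary twists affect the contact
invariant when the binding is connected. Ito and
Kawamuro~\cite{ItoKawamuro} show that planar open books with enough
boundary twisting are tight.

Section~\ref{sec:background} states the background material that we
quote. In Section~\ref{sec:proof} we describe the twisted diagram,
count intersections in it, and prove the two theorems.

\section{Open books and their Heegaard diagrams}
\label{sec:background}

\subsection{Heegaard Floer homology}
\label{subsec:HF}

Let $(\Sigma,\beta,\alpha,z)$ be a weakly admissible pointed Heegaard
diagram of genus $n$. A \emph{generator} is a set $\y$ of $n$ points of
$\alpha\cap\beta$, with one point on each $\alpha_i$ and one on each
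$\beta_i$. The complex $CF^+$ of~\cite{OSDisks} has a $\Z$--basis
consisting of the pairs $[\y,k]$ with $k\geq0$, and
$U\cdot[\y,k]=[\y,k-1]$ for $k\geq 1$. The differential reverses a
relative $\Z/2\Z$--grading which depends only on $\y$. It also
preserves the $\SpinC$ structure $\s_z(\y)$.

To compare two generators, choose paths in the curves $\beta_i$ from
the points of $\x$ to the points of $\y$, and paths in the curves
$\alpha_i$ from $\y$ back to $\x$. Together these form a 1--cycle.
By~\cite[Section~2.6]{OSDisks}, we have $\s_z(\x)=\s_z(\y)$ exactly
when the class of this cycle in $H_1(\Sigma;\Z)$ is an integer
combination of the $[\alpha_i]$ and $[\beta_i]$. In that case, by
adding full laps to the paths, we can make the cycle null--homologous
in $\Sigma$.

\subsection{The contact invariant}
\label{subsec:contact}

Let $(F,h)$ be an open book supporting $(Y,\xi)$, and write $c^+(F,h)$
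for $c^+(\xi)$. Choose disjoint properly embedded arcs $a_1,\dots,a_n$
which cut $F$ into a disk. Let $b_i$ be a small push--off of $a_i$,
with both endpoints moved in the direction of the boundary orientation,
which meets $a_i$ transversely in a single point $x_i$. Glue two copies
of the page along their boundaries to form
$\Sigma=F_{1/2}\cup -F_0$, and put
\[
\alpha_i=(a_i\times\{\tfrac12\})\cup(a_i\times\{0\}),\qquad
\beta_i=(b_i\times\{\tfrac12\})\cup(h(b_i)\times\{0\}).
\]
Place $z$ in $F_{1/2}$, outside the thin strips between $a_i$ and
$b_i$. The \emph{contact generator} is
$\x=\{x_1,\dots,x_n\}\subset F_{1/2}$.

\begin{theorem}[Honda--Kazez--Mati\'c, {\cite[Section~3.1 and
Theorem~3.1]{HKM}}]
\label{thm:HKM}
The diagram $(\Sigma,\beta,\alpha,z)$ is a weakly admissible Heegaard
diagram for $-Y$, and $[\x,0]$ is a cycle representing $\pm c^+(F,h)$.
\qed
\end{theorem}

\begin{theorem}[Ozsv\'ath--Szab\'o, {\cite[Theorem~4.2]{OSContact}}]
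\label{thm:nat}
Let $t_\gamma$ be the right--handed Dehn twist along a homologically
nontrivial simple closed curve $\gamma\subset F$, and let $Y'$ be the
3--manifold of the open book $(F,t_\gamma\circ h)$. There is a
$\Z[U]$--module map $HF^+(-Y')\to HF^+(-Y)$ which takes
$c^+(F,t_\gamma\circ h)$ to $\pm c^+(F,h)$. \qed
\end{theorem}

Both sources work with $\widehat{HF}$. The statements above follow by
applying the natural map $\widehat{HF}\to HF^+$, which commutes with
cobordism maps. Also, \cite{OSContact} works with connected bindings
and with curves which are not boundary parallel. To reduce to that
case, perform the same Giroux stabilizations on both open books until
the page has connected boundary and genus greater than one. Attaching
1--handles is injective on first homology, so $\gamma$ is then
nonseparating.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We have no control over the signs of the intersection points created by
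$\phi$, but their number does not change when boundary twists are
added. We first outnumber them by twisting along the outer boundary,
and then twist much more along the inner boundaries.

\subsection{The twisted diagram}
\label{subsec:diagram}

Draw $S$ in the oriented plane as a disk with $n\geq1$ holes, with
outer boundary $B_0$ and inner boundaries $B_1,\dots,B_n$. Choose
disjoint collars $A_i$ of the $B_i$. We may assume that $\phi$ is the
identity on these collars, and that $\delta_i$ is the standard twist
supported in $A_i$.

Since $S$ is planar, it is cut into a disk by disjoint arcs
$a_1,\dots,a_n$, where $a_i$ joins $B_0$ to $B_i$. We take $a_i$ and
$b_i$ to be radial in $A_0$ and $A_i$, and to miss the other collars.
After a small isotopy of $\phi$ away from the collars,
$\bigcup\phi(b_i)$ meets $\bigcup a_j$ transversely, say in $C$ points.
Set
\[
M=C+1,\qquad K=1+nM+C,\qquad N=2K+1.
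\]
Let $\psi$ be as in Theorem~\ref{thm:model}, and form the diagram of
Subsection~\ref{subsec:contact} for $(S,\psi)$ using these arcs.

Coorient $a_j$ so that the positive direction is counterclockwise along
$B_0$ at one end, and hence counterclockwise along $B_j$ at the other.
Using this coorientation on both copies of $a_j$ gives a coorientation
of $\alpha_j$. Let $\lambda_j\subset\Sigma$ be a very close parallel
copy of $\alpha_j$ on its positive side. The closed curve $\lambda_j$
is disjoint from all the $\alpha$--curves. We call a crossing of an
oriented path with $\alpha_j$ or $\lambda_j$ \emph{positive} if it
follows the coorientation, and we write $w_j(c)$ for the signed number
of crossings of a path $c$ with $\lambda_j$.

Orient $\beta_i$ so that it runs from $x_i$ along $b_i$ to $B_0$, then
along $\psi(b_i)$ from $B_0$ to $B_i$, and then along $b_i$ back to
$x_i$. The boundary orientation of $B_0$ is counterclockwise, so $b_i$
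reaches $B_0$ on the positive side of $a_i$. Thus $\beta_i$ crosses
$\alpha_i$ positively at $x_i$. A right--handed twist turns an arc to
the right, so $\psi(b_i)$ spirals counterclockwise $M$ times in $A_0$,
follows $\phi(b_i)$ outside the collars, and spirals counterclockwise
$N$ times in $A_i$. Starting from $x_i$, the curve $\beta_i$ therefore
meets $\lambda_1\cup\dots\cup\lambda_n$ in the following order:
\begin{enumerate}
\item[(a)] one positive crossing with $\lambda_i$, immediately after
$x_i$;
\item[(b)] $M$ positive crossings with each $\lambda_j$, in $A_0$;
\item[(c)] crossings of unknown sign outside the collars, whose total
number over all $i$ and $j$ is $C$;
\item[(d)] $N$ positive crossings with $\lambda_i$, in $A_i$, each
immediately after a crossing with $\alpha_i$.
\end{enumerate}

Cut $\beta_i$ at $x_i$ and at the point where $\psi(b_i)$ enters $A_i$.
This gives two open arcs: the \emph{head}, which contains (a)--(c), and
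the \emph{tail}, which contains (d). For each $j$, the $n$ heads
together meet $\lambda_j$ in at most $K$ points, and the only tail
which meets $\lambda_j$ is that of $\beta_j$.

\subsection{Counting intersections}
\label{subsec:count}

Call a nonconstant path in $\beta_i$ \emph{forward} if it always moves
with the orientation, and \emph{backward} if it always moves against
it. Such a path may make any number of laps.

\begin{lemma}
\label{lem:count}
For each $i$, let $c_i$ be a constant, forward or backward path in
$\beta_i$ from $x_i$ to a point of $\alpha\cap\beta_i$. Suppose that
\begin{equation}
\tag{$E_j$}
\sum_{i=1}^n w_j(c_i)=0
\end{equation}
holds for $j=1,\dots,n$. Then every $c_i$ is constant.
\end{lemma}

\begin{proof}
\emph{No backward path enters a head.} Suppose that one does. Let
$m\geq1$ be the largest number of visits that any $c_i$ makes to the
head of $\beta_i$. Choose a path $c_j$ which makes $m$ visits, taking
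it to be backward if $m=1$. This path runs through the whole tail of
$\beta_j$ between consecutive visits, and also before the first visit
if it is backward. Hence it runs through the whole tail at least $m/2$
times. Its crossings in the tail all have the same sign, so their
contribution to $(E_j)$ has absolute value at least $Nm/2>Km$. All
other contributions come from the heads, and their sum has absolute
value at most $Km$. This contradicts $(E_j)$.

It follows that a backward path $c_i$ has $w_j(c_i)=0$ for all
$j\neq i$.

\emph{No path is forward.} On each full or partial lap of a forward
path $c_i$, there are at most $C$ negative crossings with $\lambda_j$,
and they come after the $M>C$ positive crossings in (b). Hence
$w_j(c_i)\geq0$ for every $j$, and the crossing (a) gives
$w_i(c_i)>0$. So if $c_j$ were forward, every term of $(E_j)$ would be
nonnegative and the term $w_j(c_j)$ would be positive.

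\emph{No path is backward.} By the previous two steps, $(E_j)$ now
reads $w_j(c_j)=0$. A backward path $c_j$ would end at a point of
$\alpha_j$ in the tail, without having entered the head. By (d), all of
its crossings with $\lambda_j$ would be negative, and there would be
one just before its endpoint. This would give $w_j(c_j)<0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\y$ be a generator of the diagram of
Subsection~\ref{subsec:diagram} with $\s_z(\y)=\s_z(\x)$. By
Subsection~\ref{subsec:HF}, there are paths $c_i$ in $\beta_i$, from
$x_i$ to the point of $\y$ on $\beta_i$, which together with paths in
the $\alpha$--curves form a null--homologous cycle in $\Sigma$. After a
homotopy in $\beta_i$ fixing its endpoints, each $c_i$ is constant,
forward or backward. The cycle has intersection number zero with
$\lambda_j$, and $\lambda_j$ misses the $\alpha$--curves, so $(E_j)$
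holds for every $j$. By Lemma~\ref{lem:count} all the $c_i$ are
constant, that is, $\y=\x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(S,\phi)$ be a planar open book supporting $\xi$. If $S$ is a
disk, stabilize once to make it an annulus. Take $\psi$ and the diagram
given by Theorem~\ref{thm:model}, and let $Z$ be the 3--manifold of the
open book $(S,\psi)$. The summand $CF^+(-Z,\s_z(\x))$ has the basis
$[\x,k]$, $k\geq0$. These elements all have the same
$\Z/2\Z$--grading, so they are all cycles. Since
$[\x,0]=U^d\cdot[\x,d]$, Theorem~\ref{thm:HKM} gives
\[
c^+(S,\psi)\in U^d\cdot HF^+(-Z)\qquad\text{for every }d\geq0.
\]

As $\partial S$ is disconnected, each $B_i$ is homologically nontrivial
in $S$. Applying Theorem~\ref{thm:nat} once for each added twist, we
obtain a $\Z[U]$--module map $HF^+(-Z)\to HF^+(-Y)$ which takes
$c^+(S,\psi)$ to $\pm c^+(\xi)$. Hence $c^+(\xi)\in U^d\cdot HF^+(-Y)$
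for every $d\geq 0$.
\end{proof}

\begin{remark}
Planarity is used to give each arc $a_j$ a boundary component $B_j$
which no other arc touches. This is why the tail of $\beta_j$ affects
only the equation $(E_j)$. A page of positive genus has no such system
of cutting arcs, since it needs more arcs than it has boundary
components.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Baldwin}
J.~A. Baldwin.
Capping off open books and the Ozsv\'ath--Szab\'o contact invariant.
\emph{J. Symplectic Geom.}, 11:525--561, 2013.

\bibitem{Etnyre}
J.~B. Etnyre.
Planar open book decompositions and contact structures.
\emph{Int. Math. Res. Not.}, (79):4255--4267, 2004.

\bibitem{Giroux}
E.~Giroux.
G\'eom\'etrie de contact: de la dimension trois vers les dimensions
sup\'erieures.
In \emph{Proceedings of the International Congress of Mathematicians,
Vol.~II (Beijing, 2002)}, pages 405--414.

\bibitem{HeddenMark}
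M.~Hedden and T.~E. Mark.
Floer homology and fractional Dehn twists.
\emph{Adv. Math.}, 324:1--39, 2018.

\bibitem{HKM}
K.~Honda, W.~H. Kazez, and G.~Mati\'c.
On the contact class in Heegaard Floer homology.
\emph{J. Differential Geom.}, 83:289--311, 2009.

\bibitem{ItoKawamuro}
T.~Ito and K.~Kawamuro.
Overtwisted discs in planar open books.
\emph{Internat. J. Math.}, 26, 2015.

\bibitem{OSS}
P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o.
Planar open books and Floer homology.
\emph{Int. Math. Res. Not.}, (54):3385--3401, 2005.

\bibitem{OSKnots}
P.~Ozsv\'ath and Z.~Szab\'o.
Holomorphic disks and knot invariants.
\emph{Adv. Math.}, 186:58--116, 2004.

\bibitem{OSDisks}
P.~Ozsv\'ath and Z.~Szab\'o.
Holomorphic disks and topological invariants for closed
three-manifolds.
\emph{Ann. of Math. (2)}, 159:1027--1158, 2004.

\bibitem{OSContact}
P.~Ozsv\'ath and Z.~Szab\'o.
Heegaard Floer homology and contact structures.
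\emph{Duke Math. J.}, 129:39--61, 2005.

\bibitem{Park}
H.~Park.
Open book decompositions with page a four-punctured sphere.
arXiv:2601.11871, 2026.

\bibitem{Rasmussen}
J.~Rasmussen.
\emph{Floer homology and knot complements}.
PhD thesis, Harvard University, 2003.

\bibitem{Reinoso}
B.~Reinoso.
Floer homology, twist coefficients, and capping off.
arXiv:2110.10716, 2021.

\end{thebibliography}

\end{document}
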